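\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cd}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of Hölder regularity]{A short proof of Hölder regularity for nonlocal equations with measure kernels and Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

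\begin{abstract}
We give a short, self-contained proof of Schleef's interior Hölder estimate for nonlocal equations with $(p,q)$-Orlicz growth on doubling metric measure spaces. The interaction measure is only required to be symmetric and to satisfy a Poincaré inequality and a tail bound. The proof rests on a single energy estimate, in which each jump of the solution is weighted by the portion of it that lies below a Lipschitz barrier. It needs no Sobolev inequality, no maximal function and no second test function for the logarithm.
\end{abstract}

\subjclass[2020]{45K05, 35B45, 35D30, 46E36}
\keywords{Nonlocal operator, Orlicz growth, Hölder regularity, De Giorgi method}

\maketitle

\section{Introduction}

This note concerns the interior regularity of weak solutions to $\cL u=0$ for operators that formally read
\begin{align*}
\cL u(x)=\mathrm{p.v.}\int_X h\big(x,y,Du(x,y)\big)\frac{\nu(x,\dd y)}{d(x,y)^s},
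\qquad Du(x,y)=\frac{u(x)-u(y)}{d(x,y)^s}.
\end{align*}
We work in the setting of Schleef \cite{Sch26}. Thus $s\in(0,1)$, $(X,d,\mu)$ is a doubling metric measure space with doubling constant $\Cd$, and $F$ is a Young function whose derivative $f$ satisfies
\begin{align}\label{eq:growth}
1<p\leq\frac{\tau f(\tau)}{F(\tau)}\leq q<\infty\qquad\text{for all }\tau>0.
\end{align}
The nonlinearity $h$ is a Borel function with $h(x,y,\tau)=-h(y,x,-\tau)$ such that, for some $\kappa\geq1$,
\begin{align}\label{eq:h}
\tau\,h(x,y,\tau)\geq0\qquad\text{and}\qquad\kappa^{-1}f(|\tau|)\leq|h(x,y,\tau)|\leq\kappa f(|\tau|).
\end{align}
The Borel measures $\nu(x,\cdot)$ depend measurably on $x$, and $\nu(x,\{x\})=0$ for almost every $x$. They need not have a density. We fix $R_0\in(0,\infty]$, $\lambda\geq1$, $t\in[0,s)$, $p_0\in[1,p]$ and $C_1,C_2>0$, and make three assumptions. The first is the symmetry
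\begin{align}\label{A1}\tag{A1}
\int_A\nu(x,A')\,\mu(\dd x)=\int_{A'}\nu(x,A)\,\mu(\dd x)
\end{align}
for Borel sets with $\dist(A,A')>0$. The second is the Poincaré inequality
\begin{align}\label{A2}\tag{A2}
\int_B|z-(z)_B|^{p_0}\,\dd\mu\leq C_1R^{tp_0}\int_{\lambda B}\int_{\lambda B}\frac{|z(x)-z(y)|^{p_0}}{d(x,y)^{tp_0}}\,\nu(x,\dd y)\mu(\dd x)
\end{align}
for balls $B$ of radius $R\leq R_0$ and bounded Borel functions $z$ on $\lambda B$. The third is the tail bound
\begin{align}\label{A3}\tag{A3}
\int_{X\setminus B_R(x)}\frac{\nu(x,\dd y)}{d(x,y)^{sp}}\leq\frac{C_2}{R^{sp}}\qquad\text{for }x\in X,\ 0<R\leq R_0.
\end{align}
By the \emph{data} we mean the numbers $\Cd,s,t,p_0,p,q,\kappa,\lambda,C_1,C_2$.

\subsection*{Main Result}
As in \cite{Sch26}, the size of $u$ outside a ball is measured by
\begin{align*}
\tail(u;x_0;R)&=\sup_{x\in B_{R/2}(x_0)}\int_{X\setminus B_R(x_0)}f\left(\frac{|u(y)|}{d(x,y)^s}\right)\frac{\nu(x,\dd y)}{d(x,y)^s},\\
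\Tail(u;x_0;R)&=R^sf^{-1}\big(R^s\tail(u;x_0;R)\big).
\end{align*}

\begin{thm}\label{thm:main}
There is $\alpha\in(0,1)$, depending only on the data, with the following property. If $\Omega\subseteq X$ is open and $u\in L^\infty_\loc(\Omega)$ is a local weak solution to $\cL u=0$ in $\Omega$, then $u$ has a representative in $C^{0,\alpha}_\loc(\Omega)$, and
\begin{align}\label{eq:main}
[u]_{C^{0,\alpha}(B_{R/4}(x_0))}\leq\frac{8}{R^\alpha}\Big(\|u\|_{L^\infty(B_R(x_0))}+\Tail(u;x_0;R)\Big)
\end{align}
whenever $0<R\leq R_0$ and $B_R(x_0)\Subset\Omega$.
\end{thm}

The result is due to Schleef, and our contribution is the proof. The choice $p_0=p$ gives the general form \cite[Theorem 2.21]{Sch26}. The choice $p_0=\lambda=1$, $t=0$, $R_0=\infty$ gives \cite[Theorem 1.1]{Sch26}. The tail bound assumed there has $s$ in place of $sp$, and it implies \eqref{A3} because $d^{-sp}\leq R^{s-sp}d^{-s}$ for $d\geq R$. We treat all $p_0$ at once, so the self-improvement argument of \cite[Remark 3.5]{Sch26}, which links the two versions, is not needed.

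\subsection*{Strategy of the proof}
The proof in \cite{Sch26} has three main ingredients: an Orlicz Sobolev--Poincaré inequality obtained from fractional maximal functions, a Caccioppoli inequality, and a logarithmic estimate with its own test function. We keep De Giorgi's overall scheme and replace these ingredients by two observations.

The first is an exact chain rule. Interpolate a function $v$ linearly between $v(x)$ and $v(y)$, and let $\theta_v(x,y)$ be the fraction of the way on which the interpolant is positive. Then $Dv_+=\theta_vDv$, just as $\nabla v_+=\one_{\{v>0\}}\nabla v$. Testing the equation with $(k\eta-u)_+$ therefore gives an energy estimate with the weight $\theta$, by the same computation as for a local equation. Since we keep this weight, the estimates for dyadic levels $k$ can be added up by convexity. This takes over the role of the logarithmic estimate.

The second is that $F$ can be discarded as soon as the equation has been tested. All rescalings $F(L\,\cdot)/F(L)$ dominate the one convex function $\Phi(\tau)=(\tau^p-1)_+$, and because $t<s$, the Poincaré inequality can be expressed through $\Phi$. Applying it on small balls gives the gain required in De Giorgi's iteration, so no higher integrability is needed.

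\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the definitions and some elementary facts. The two estimates are proved in Sections \ref{sec:poi} and \ref{sec:energy}. They are combined in Section \ref{sec:eop}, and Theorem \ref{thm:main} follows in Section \ref{sec:hoelder}.

\subsection*{Background and related results}
For kernels comparable to the fractional one on $\R^d$, the methods of De Giorgi \cite{Gio57} and Moser \cite{Mos60} were developed in \cite{Kas09,CCV11,DKP16,Coz17}, and for Orlicz growth in \cite{BKO23,CKW22}. We borrow from Caffarelli, Chan and Vasseur \cite{CCV11} the idea of truncating at a Lipschitz barrier instead of multiplying by a cutoff function. On pairs of points where $v$ changes sign, our weighted energy contains the additional ``good term'' of \cite{CCV11,Coz17}. In \cite{Coz17,CKW22} that term replaces the logarithmic estimate by way of a pointwise lower bound on the kernel. The lack of such a bound is the reason given in \cite[Section 4]{Sch26} for returning to the logarithmic estimate. Lemma \ref{lem:eop} below shows that the Poincaré inequality is enough.

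Linear equations with general jump measures are studied in \cite{DK20,Che25} on $\R^d$ and in \cite{CKW19,HY22} on metric measure spaces. Chen and Yu \cite{CY25} treat $p$-homogeneous energies on spaces that are also reverse doubling, using a growth lemma and a crossover lemma. These works do not cover Orlicz growth, and we know of no earlier proof of Theorem \ref{thm:main} other than the one in \cite{Sch26}.

Several of our steps have classical models. Linear interpolation along edges is the cable system construction for graphs \cite{Var85}. For local De Giorgi classes, DiBenedetto and Gianazza \cite{DG16} derived a logarithmic estimate from the Caccioppoli inequalities alone, and Klaus and Liao \cite{KL18} used it for a short proof of Hölder continuity. The iteration in Lemma \ref{lem:mass} is of Stampacchia's type \cite{Sta65}. Its covering step is a version of the passage from Poincaré to Faber--Krahn inequalities, see \cite{Gri91} and, for nonlocal forms, \cite{HY22,Che25}. A tail is carried along with the oscillation in a one-step induction also in \cite{KMS15}.

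\section{Preliminaries}\label{sec:pre}

The letter $C$ stands for positive constants that depend only on the data. Suprema, infima and oscillations over balls are essential ones with respect to $\mu$. We write $(z)_B$ for the mean of $z$ over $B$, $A^2$ for $A\times A$, and $|I|$ for the Lebesgue measure of $I\subseteq\R$.

\subsection{Metric measure spaces}
Balls are open, and $\lambda B_r(x)=B_{\lambda r}(x)$. The space $X$ is complete, and $\mu$ is a Borel measure with $0<\mu(B_{2r}(x))\leq\Cd\mu(B_r(x))<\infty$ for all $x$ and $r$, where $\Cd>1$.

\begin{lemma}\label{lem:cover}
For $\rho>0$, every ball $B$ is covered by finitely many balls $B_\rho(\xi_n)$ with $\xi_n\in B$ and $\sum_n\one_{B_{\lambda\rho}(\xi_n)}\leq C$.
\end{lemma}

\begin{proof}
Take a maximal $\rho$-separated subset $\{\xi_n\}$ of $B$. The balls $B_{\rho/2}(\xi_n)$ are disjoint, so by doubling there are finitely many. Those with $d(x,\xi_n)<\lambda\rho$ lie in $B_{2\lambda\rho}(x)$ and have measure at least $\mu(B_{2\lambda\rho}(x))/C$, which bounds their number.
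\end{proof}

In particular, $X$ is separable and closed balls are compact.

\subsection{Young functions}
The function $F\colon[0,\infty)\to[0,\infty)$ is increasing, convex and differentiable, with $F(0)=0$. Integrating \eqref{eq:growth} gives
\begin{align}\label{eq:scaling}
L^pF(\tau)\leq F(L\tau)\leq L^qF(\tau)\qquad\text{for }L\geq1,\ \tau\geq0,
\end{align}
and hence $f(2\tau)\leq Cf(\tau)$. The derivative $f$ is non-decreasing and maps $[0,\infty)$ onto itself. Any right inverse of $f$ may serve as $f^{-1}$. The function
\begin{align*}
\Phi(\tau)=(\tau^p-1)_+,\qquad\tau\geq0,
\end{align*}
is convex and vanishes at $0$. For $L>0$ and $N\geq1$, it satisfies
\begin{align}\label{eq:Phi}
\Phi(\tau)\leq\frac{F(L\tau)}{F(L)},\qquad\tau^{p_0}\leq1+\Phi(\tau),\qquad\Phi(N^{-1/p}\tau)\leq\frac{\Phi(\tau)}{N}.
\end{align}
The first inequality is trivial for $\tau\leq1$ and follows from \eqref{eq:scaling} for $\tau>1$. The other two are immediate.

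\subsection{Function spaces and weak solutions}
Let $J$ be the measure $\nu(x,\dd y)\mu(\dd x)$ on $X^2$. It does not charge the diagonal, where we put $Du=0$. For open $U\subseteq X$, the space $W^{s,F,\nu}(U)$ consists of the Borel functions with
\begin{align*}
\int_UF(|u|)\,\dd\mu+\int_{U^2}F(|Du|)\,\dd J<\infty.
\end{align*}
The elements of $W^{s,F,\nu}(X)$ that vanish almost everywhere outside $U$ form $W_0^{s,F,\nu}(U)$. The functions $u\in L^1_\loc(X)$ with $\tail(u;x_0;R)<\infty$ for all $x_0$ and $R$ form $L^f_{s,\nu}(X)$.

\begin{defi}
A function $u\in W^{s,F,\nu}(U)\cap L^f_{s,\nu}(X)$ is a \emph{weak supersolution} in $U$ if
\begin{align}\label{eq:weak}
\int_{X^2}h(x,y,Du)\,D\varphi\,\dd J\geq0\qquad\text{for all }0\leq\varphi\in W_0^{s,F,\nu}(U).
\end{align}
It is a \emph{weak solution} if equality always holds. A \emph{local weak solution} in $\Omega$ is a function that is a weak solution in every open $U\Subset\Omega$.
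\end{defi}

\subsection{The interaction measure}
Parts (a) and (b) of the next lemma are also in \cite[Section 2.4]{Sch26}. We include the short proofs.

\begin{lemma}\label{lem:nu}
Let $x\in X$, $0<r\leq R_0$ and $\beta,\omega>0$.
\begin{enumerate}
\item[(a)] The measure $J$ is invariant under the exchange of the two variables.
\item[(b)] $\displaystyle\int_{B_r(x)}\big(d(x,y)/r\big)^\beta\,\nu(x,\dd y)\leq2^{sp}C_2/(1-2^{-\beta})$.
\item[(c)] $\displaystyle\int_{X\setminus B_r(x)}F\big(\omega/d(x,y)^s\big)\,\nu(x,\dd y)\leq C_2F(\omega/r^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of the diagonal is a countable union of products of two balls at positive distance. On such a product, $J$ is finite by \eqref{A3} and agrees with its reflection on Borel rectangles by \eqref{A1}, hence on all Borel sets. This proves (a). By \eqref{A3}, each annulus $B_{2^{-i}r}(x)\setminus B_{2^{-i-1}r}(x)$, $i\geq0$, has $\nu(x,\cdot)$-measure at most $2^{sp}C_2$, and summation gives (b). Finally, (c) follows from \eqref{A3} because $F(\omega/d^s)\leq(r/d)^{sp}F(\omega/r^s)$ for $d\geq r$.
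\end{proof}

By (a), a property that holds $\mu$-almost everywhere holds at both points of $J$-almost every pair, so we may modify functions on null sets. Also, for Borel sets $E$ and symmetric Borel functions $G\geq0$,
\begin{align}\label{eq:sym}
\int_{X^2}\big(\one_E(x)+\one_E(y)\big)G\,\dd J=2\int_E\int_XG(x,y)\,\nu(x,\dd y)\mu(\dd x).
\end{align}
By (c) and \eqref{eq:growth}, constants have finite tails. Hence, if $u$ is a weak solution in a ball and $c\in\R$, then so is $u-c$. The same is true of $c-u$ for the nonlinearity $-h(x,y,-\tau)$, which satisfies the same assumptions as $h$.

\section{Poincaré inequality}\label{sec:poi}

Assumption \eqref{A2} enters only through the following lemma.

\begin{lemma}\label{lem:poi}
Let $B$ be a ball of radius $\rho\leq R_0/(2\lambda)$. Let $z\colon\lambda B\to[0,\infty)$ be a bounded Borel function with $\mu(\{z>0\}\cap B)\leq\frac12\mu(B)$. Then
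\begin{align*}
\rho^{-s}\int_Bz\,\dd\mu\leq C\mu(\{z>0\}\cap\lambda B)+C\int_{(\lambda B)^2}\Phi(|Dz|)\,\dd J.
\end{align*}
\end{lemma}

\begin{proof}
Put $E=\{z>0\}\cap\lambda B$ and $W(x,y)=(d(x,y)/\rho)^{(s-t)p_0}$. Since $z$ vanishes on half of $B$, we have $(z)_B^{p_0}\mu(B)\leq2\int_B|z-(z)_B|^{p_0}\dd\mu$. Therefore \eqref{A2} gives
\begin{align*}
\int_B\Big(\frac{z}{\rho^s}\Big)^{p_0}\dd\mu\leq\frac{C}{\rho^{sp_0}}\int_B|z-(z)_B|^{p_0}\,\dd\mu\leq C\int_{(\lambda B)^2}|Dz|^{p_0}\,W\,\dd J.
\end{align*}
By \eqref{eq:Phi}, $|Dz|^{p_0}\leq\one_E(x)+\one_E(y)+\Phi(|Dz|)$. Moreover, $W\leq C$ on $(\lambda B)^2$, and $\int_{\lambda B}W\,\nu(x,\dd y)\leq C$ for $x\in\lambda B$ by Lemma \ref{lem:nu}(b) with $r=2\lambda\rho$. In view of \eqref{eq:sym}, the right-hand side is thus at most $C\mu(E)+C\int_{(\lambda B)^2}\Phi(|Dz|)\,\dd J$. We conclude by using $z/\rho^s\leq\one_E+(z/\rho^s)^{p_0}$.
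\end{proof}

\section{Energy estimate}\label{sec:energy}

In this section and the next, all balls written without a center have the same center $\xi$. The effect of the values of $u$ outside $B_R$ is measured by
\begin{align*}
T(R)=\sup_{x\in B_{R/2}}\int_{X\setminus B_R}f\big(|Du(x,y)|\big)\frac{\nu(x,\dd y)}{d(x,y)^s},
\end{align*}
which is the same for $u$, $u-c$ and $c-u$. For a function $v$, define
\begin{align*}
\theta_v(x,y)=\big|\{\tau\in[0,1]:(1-\tau)v(x)+\tau v(y)>0\}\big|.
\end{align*}
The fundamental theorem of calculus, applied to $\tau\mapsto((1-\tau)v(x)+\tau v(y))_+$, yields
\begin{align}\label{eq:chain}
Dv_+=\theta_v\,Dv.
\end{align}

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $0<r\leq R\leq R_0$, and let $u$ be a weak supersolution in $B_R$ with $u\geq0$ in $B_R$. Suppose that $k>0$ satisfies
\begin{align}\label{eq:tailk}
k\,T(R)\leq F(k/r^s).
\end{align}
Let $\eta\colon X\to[0,1]$ be $\frac1r$-Lipschitz and vanish outside $B_{R/2}$. Then $v=\eta-u/k$ satisfies
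\begin{align*}
\int_{B_R^2}\theta_v\,\Phi\big(r^s|Dv|\big)\,\dd J\leq C\mu(\{v>0\}\cap B_R).
\end{align*}
\end{lemma}

\begin{proof}
For all $a,b\in\R$, we have
\begin{align}\label{eq:pointwise}
F(|a-b|)\leq2^{q+1}\kappa\,h(x,y,a)(a-b)+CF(|b|).
\end{align}
Indeed, if $|a|>2|b|$, then $a-b$ has the sign of $a$ and $|a|/2\leq|a-b|\leq2|a|$. By \eqref{eq:h}, \eqref{eq:growth} and \eqref{eq:scaling}, this gives $2\kappa\,h(x,y,a)(a-b)\geq F(|a|)\geq2^{-q}F(|a-b|)$. If $|a|\leq2|b|$, then both $F(|a-b|)$ and $|h(x,y,a)(a-b)|$ are at most $\kappa qF(3|b|)$.

From now on, let $a=Du$ and $b=kD\eta$. With $d=d(x,y)$, we have $|b|\leq kr^{-s}(d/r)^{1-s}$ and $|b|\leq k/d^s$. We use the first bound and Lemma \ref{lem:nu}(b) with $\beta=(1-s)p$ for $d<r$, and the second bound and Lemma \ref{lem:nu}(c) for $d\geq r$. This shows that
\begin{align}\label{eq:cutoff}
\int_XF(|b|)\,\nu(x,\dd y)\leq CF(k/r^s)\qquad\text{for all }x\in X.
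\end{align}

Put $E=\{v>0\}\cap B_R$ and $\varphi=kv_+\one_{B_R}$. Since $u\geq0$ in $B_R$, we have $0\leq\varphi\leq k\eta$ and $E\subseteq B_{R/2}$. On $B_R^2$, \eqref{eq:chain} gives $D\varphi=\theta_v(b-a)$, and elsewhere $|D\varphi|\leq|b|$. The function $F(|b|)$ is $J$-integrable by \eqref{eq:cutoff} and \eqref{eq:sym}, because $\eta$ vanishes outside a ball. Hence $\varphi\in W_0^{s,F,\nu}(B_R)$, and $|h(x,y,a)D\varphi|\leq\kappa qF(|a|+|b|)$ is integrable over $B_R^2$. Testing \eqref{eq:weak} with $\varphi$ and using the symmetry of $J$, we obtain
\begin{align*}
\int_{B_R^2}\theta_v\,h(x,y,a)(a-b)\,\dd J\leq\kappa\int_{X^2\setminus B_R^2}f(|Du|)\,|D\varphi|\,\dd J\leq2\kappa k\,T(R)\,\mu(E).
\end{align*}
Now multiply \eqref{eq:pointwise} by $\theta_v$ and integrate over $B_R^2$, where $\theta_v\leq\one_E(x)+\one_E(y)$. By the last display, \eqref{eq:tailk}, \eqref{eq:sym} and \eqref{eq:cutoff},
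\begin{align*}
\int_{B_R^2}\theta_v\,F(k|Dv|)\,\dd J\leq CF(k/r^s)\,\mu(E).
\end{align*}
The claim follows from the first inequality in \eqref{eq:Phi} with $L=k/r^s$.
\end{proof}

\section{Expansion of Positivity}\label{sec:eop}

Throughout this section, $0<6\lambda r\leq R\leq R_0$, and $u$ is a weak supersolution in $B_R$ with $u\geq0$ in $B_R$. We begin with a critical mass lemma. In its proof the barrier is lowered step by step, and the Poincaré inequality is used on smaller and smaller balls.

\begin{lemma}\label{lem:mass}
There is $\gamma>0$, depending only on the data, such that the following holds. If $k>0$ satisfies \eqref{eq:tailk} and $\mu(\{u<k\}\cap B_{2r})\leq\gamma\mu(B_{2r})$, then $\inf_{B_r}u\geq k/2$.
\end{lemma}

\begin{proof}
Let $\eta=\min\{1,(2-d(\cdot,\xi)/r)_+\}$. For $\ell\geq0$, define $w_\ell=(\eta-\ell-u/k)_+$ on $B_R$ and $m(\ell)=\mu(\{w_\ell>0\})$. Note that $w_\ell$ vanishes outside $\{u<k\}\cap B_{2r}$. We apply Lemma \ref{lem:energy} with $(\eta-\ell)_+$ in place of $\eta$, so that $v_+=w_\ell$ in $B_R$. By \eqref{eq:chain} and the convexity inequality $\Phi(\theta_v\tau)\leq\theta_v\Phi(\tau)$,
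\begin{align}\label{eq:w}
\int_{B_R^2}\Phi\big(r^s|Dw_\ell|\big)\,\dd J\leq Cm(\ell).
\end{align}

Put $m_i=\frac12\Cd^{-i-2}\mu(B_{2r})$ and suppose that $m(\ell)\leq m_i$ for some integer $i\geq0$. Cover $B_{2r}$ as in Lemma \ref{lem:cover} with $\rho=2^{-i}r$. Since $B_{2r}\subseteq B_{4r}(\xi_n)$, doubling gives $m_i\leq\frac12\mu(B_\rho(\xi_n))$. Also, $B_{\lambda\rho}(\xi_n)\subseteq B_R$. Thus Lemma \ref{lem:poi} applies to $z=r^sw_\ell$ on each $B_\rho(\xi_n)$. Summing over $n$ and using \eqref{eq:w}, we find
\begin{align*}
2^{is}\int_{B_{2r}}w_\ell\,\dd\mu\leq C_3\,m(\ell),
\end{align*}
where $C_3$ depends only on the data. Let $\varepsilon_i=\Cd C_32^{-is}$. Since $\{w_{\ell+\varepsilon_i}>0\}=\{w_\ell>\varepsilon_i\}$, Chebyshev's inequality shows that
\begin{align}\label{eq:step}
m(\ell)\leq m_i\quad\Longrightarrow\quad m(\ell+\varepsilon_i)\leq m_{i+1}.
\end{align}

Fix $i_0$ with $\sum_{i\geq i_0}\varepsilon_i\leq\frac12$, and let $\gamma=\frac12\Cd^{-i_0-2}$. Then $m(0)\leq m_{i_0}$ by assumption. As $m$ is non-increasing, \eqref{eq:step} gives $m(\frac12)\leq m_i$ for all $i\geq i_0$. Hence $m(\frac12)=0$, which proves the claim because $\eta=1$ in $B_r$.
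\end{proof}

\begin{lemma}[Expansion of positivity]\label{lem:eop}
There is $\delta\in(0,1)$, depending only on the data, such that the following holds. If $a>0$ satisfies
\begin{align*}
\mu(\{u\geq a\}\cap B_{2r})\geq\tfrac12\mu(B_{2r})\qquad\text{and}\qquad\delta a\,T(R)\leq F(\delta a/r^s),
\end{align*}
then $\inf_{B_r}u\geq\delta a$.
\end{lemma}

\begin{proof}
Let $k_j=2^{-j}a$ and $\delta=2^{-N-1}$, where the integer $N\geq1$ is chosen below. Since $F(\tau)/\tau$ is non-decreasing, \eqref{eq:tailk} holds for $k_0,\dots,k_N$. We apply Lemma \ref{lem:energy} with $\eta=\min\{1,(3\lambda-d(\cdot,\xi)/r)_+\}$, which equals $1$ in $B_{2\lambda r}$ and vanishes outside $B_{3\lambda r}$. For $v_j=1-u/k_j$, this gives
\begin{align}\label{eq:levels}
\int_{B_{2\lambda r}^2}\theta_{v_j}\Phi\big(r^s|Dv_j|\big)\,\dd J\leq C\mu(B_{3\lambda r})\leq C\mu(B_{2r}),\qquad0\leq j<N.
\end{align}

Let $g\colon\R\to[0,N/2]$ be the continuous function that vanishes on $[a,\infty)$, has slope $-1/k_j$ on $(k_{j+1},k_j)$ for $0\leq j<N$, and equals $N/2$ on $(-\infty,k_N]$. It is a piecewise linear substitute for a truncated logarithm. For $x,y\in B_{2\lambda r}$, put
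\begin{align*}
\pi_j(x,y)=\big|\{\tau\in[0,1]:k_{j+1}<(1-\tau)u(x)+\tau u(y)<k_j\}\big|.
\end{align*}
The interval between $u(x)$ and $u(y)$ meets $(k_{j+1},k_j)$ in a set of length $\pi_j|u(x)-u(y)|$. Hence
\begin{align*}
|D(g\circ u)|=\sum_{j=0}^{N-1}\pi_j|Dv_j|,\qquad\text{while}\qquad\sum_{j=0}^{N-1}\pi_j\leq1\quad\text{and}\quad\pi_j\leq\theta_{v_j}.
\end{align*}
Let $z=N^{-1/p}r^s\,g\circ u$. The last inequality in \eqref{eq:Phi} and the convexity of $\Phi$ imply
\begin{align*}
\Phi(|Dz|)\leq\frac1N\,\Phi\bigg(\sum_{j=0}^{N-1}\pi_j\,r^s|Dv_j|\bigg)\leq\frac1N\sum_{j=0}^{N-1}\theta_{v_j}\Phi\big(r^s|Dv_j|\big).
\end{align*}
By \eqref{eq:levels}, the integral of $\Phi(|Dz|)$ over $B_{2\lambda r}^2$ is therefore at most $C\mu(B_{2r})$. Since $z$ vanishes on $\{u\geq a\}$, Lemma \ref{lem:poi} applies on $B_{2r}$ and yields
\begin{align*}
2^{-s-1}N^{1-1/p}\,\mu(\{u<k_N\}\cap B_{2r})\leq(2r)^{-s}\int_{B_{2r}}z\,\dd\mu\leq C\mu(B_{2r}),
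\end{align*}
with $C$ independent of $N$. As $p>1$, we can fix $N$, depending only on the data, so that $\mu(\{u<k_N\}\cap B_{2r})\leq\gamma\mu(B_{2r})$. Lemma \ref{lem:mass} now gives $\inf_{B_r}u\geq k_N/2=\delta a$.
\end{proof}

\section{Hölder continuity}\label{sec:hoelder}

\begin{lemma}\label{lem:osc}
There is $\alpha\in(0,1)$, depending only on the data, such that the following holds. Let $0<R\leq R_0$, let $u\in L^\infty(B_R(x_0))$ be a weak solution in $B_R(x_0)$, and put $M=\|u\|_{L^\infty(B_R(x_0))}+\Tail(u;x_0;R)$. Then
\begin{align*}
\osc_{B_\rho(\xi)}u\leq8M\Big(\frac{\rho}{R}\Big)^\alpha\qquad\text{for all }\xi\in B_{R/4}(x_0),\ 0<\rho\leq R/2.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $M>0$. Fix $\xi$, and let $B_r$ and $T(r)$ refer to this center. By \eqref{eq:growth} and Lemma \ref{lem:nu}(c) with radius $r/2$, the constant $C_4=q2^qC_2$ satisfies
\begin{align}\label{eq:const}
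\omega\int_{X\setminus B_r}f\left(\frac{\omega}{d(x,y)^s}\right)\frac{\nu(x,\dd y)}{d(x,y)^s}\leq C_4F(\omega/r^s)\qquad\text{for }\omega>0,\ r\leq R,\ x\in B_{r/2}.
\end{align}
For a constant $A\geq2^q(1+C_4)$ to be fixed in a moment, call a pair $(r,\omega)$ with $r\leq R/2$ \emph{good} if
\begin{align*}
\osc_{B_r}u\leq\omega\qquad\text{and}\qquad\omega\,T(r)\leq AF(\omega/r^s).
\end{align*}

We first consider the pair $(R/2,2M)$. For $J$-almost every $(x,y)$ with $x\in B_{R/4}\subseteq B_{R/2}(x_0)$,
\begin{align*}
|u(x)-u(y)|\leq\max\big\{2M,\ 2|u(y)|\one_{X\setminus B_R(x_0)}(y)\big\}.
\end{align*}
Moreover, $\tail(u;x_0;R)\leq R^{-s}f(M/R^s)\leq qF(M/R^s)/M$. Together with \eqref{eq:const}, this gives
\begin{align*}
2M\,T(R/2)\leq C_4F\left(\frac{2M}{(R/2)^s}\right)+CM\tail(u;x_0;R)\leq CF\left(\frac{2M}{(R/2)^s}\right).
\end{align*}
So we can fix $A$, depending only on the data, such that $(R/2,2M)$ is good.

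Let $\delta$ be as in Lemma \ref{lem:eop}, and fix $0<\sigma\leq1/(6\lambda)$ with $A\sigma^{sp}\leq(\delta/2)^q$. We claim that if $(r,\omega)$ is good, then so is $(\sigma r,\omega')$, where $\omega'=(1-\delta/2)\omega$. By \eqref{eq:scaling},
\begin{align}\label{eq:small}
\omega\,T(r)\leq A\sigma^{sp}F\left(\frac{\omega}{(\sigma r)^s}\right)\leq F\left(\frac{\delta\omega/2}{(\sigma r)^s}\right).
\end{align}
With $c=\inf_{B_r}u$, the functions $u-c$ and $c+\omega-u$ are nonnegative in $B_r$ and add up to $\omega$. One of them is therefore at least $\omega/2$ on half of $B_{2\sigma r}$. By \eqref{eq:small}, Lemma \ref{lem:eop} applies to it with $a=\omega/2$ and the radii $\sigma r$ and $r$. In both cases we obtain $\osc_{B_{\sigma r}}u\leq\omega'$.

To bound $T(\sigma r)$, split the domain of integration into $X\setminus B_r$ and $B_r\setminus B_{\sigma r}$. On the second part, $|u(x)-u(y)|\leq\omega$. Hence \eqref{eq:const}, \eqref{eq:small} and $\omega'\leq\omega\leq2\omega'$ give
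\begin{align*}
\omega'\,T(\sigma r)\leq\omega\,T(r)+C_4F\left(\frac{\omega}{(\sigma r)^s}\right)\leq(1+C_4)F\left(\frac{\omega}{(\sigma r)^s}\right)\leq AF\left(\frac{\omega'}{(\sigma r)^s}\right),
\end{align*}
and the claim is proved.

Define $\alpha\in(0,1)$ by $\sigma^\alpha=1-\delta/2$. By induction, $(\sigma^jR/2,\,2M\sigma^{\alpha j})$ is good for all $j\geq0$. If $\sigma^{j+1}<2\rho/R\leq\sigma^j$, we conclude that $\osc_{B_\rho}u\leq2M\sigma^{-\alpha}(2\rho/R)^\alpha\leq8M(\rho/R)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x\in\Omega$, put $\tilde u(x)=\lim_{\varepsilon\to0}\sup_{B_\varepsilon(x)}u$. Let $B_R(x_0)\Subset\Omega$ with $R\leq R_0$, and let $M$, $\xi$ and $\rho$ be as in Lemma \ref{lem:osc}. At every point of $B_\rho(\xi)$, the value of $\tilde u$ lies between $\inf_{B_\rho(\xi)}u$ and $\sup_{B_\rho(\xi)}u$. This has two consequences.

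First, $|u-\tilde u|\leq8M(\rho/R)^\alpha$ almost everywhere in $B_\rho(\xi)$. Covering $B_{R/4}(x_0)$ by finitely many such balls and letting $\rho\to0$, we see that $u=\tilde u$ almost everywhere in $B_{R/4}(x_0)$.

Second, any $x\in B_{R/4}(x_0)$ has $d(x,\xi)<R/2$, and $|\tilde u(x)-\tilde u(\xi)|\leq8M(\rho/R)^\alpha$ whenever $d(x,\xi)<\rho\leq R/2$. Letting $\rho\downarrow d(x,\xi)$ proves \eqref{eq:main} for $\tilde u$.

Every point of $\Omega$ is the center of such a ball $B_R(x_0)$, and $X$ is separable. Thus $\tilde u$ is a representative of $u$ in $\Omega$. It is $\alpha$-Hölder continuous near every point, and hence on every compact subset of $\Omega$.
\end{proof}

\end{document}
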